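\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem*{THMA}{Theorem \ref{thm:main}}
\newtheorem*{THMB}{Theorem \ref{thm:finite}}
\newtheorem*{THMC}{Theorem \ref{thm:nolist}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[THM]
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\tw{\operatorname{tw}}
\newcommand\spctw{\operatorname{spctw}}

\title{Characterizing Special Treewidth\\ Beyond Width Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courcelle asked for a description of the graphs of special treewidth at most $k$ by forbidden configurations. Bodlaender, Kratsch, Kreuzen, Kwon and Ok settled the case $k=2$ with six forbidden minors, and showed that minors cannot be used when $k\ge3$. We treat all values of $k$, using topological minors.

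We prove that a graph has large special treewidth if and only if it contains a subdivided large wall, a subdivided large binary tree with an apex, or a long chain of highly connected vertex sets, which we call a \emph{cascade}. The upper bound is linear in the treewidth, and its dependence $r^{(1+o(1))r}$ on the order $r$ of the excluded cascade is optimal. We also prove that special treewidth at most $k$ is defined by finitely many forbidden topological minors exactly when $k\le2$, and that finite lists cannot describe large special treewidth even approximately.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Special treewidth} is a parameter between treewidth and pathwidth. It is defined by rooted tree decompositions in which the bags containing any one vertex form a path directed towards the root. Courcelle~\cite{Courcelle} introduced it to simplify the automata used in monadic second-order model checking. He showed that it is unbounded on graphs of treewidth two, but bounded when both treewidth and degree are bounded. He also asked which configurations must be forbidden to keep it at most $k$.

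For $k=1$ one obtains the forests. Bodlaender, Kratsch, Kreuzen, Kwon and Ok~\cite{BKKKO} (see also~\cite{BKK}) proved that special treewidth at most two is characterized by six forbidden minors, and that for $k\ge 3$ the class is not minor closed. Every one of these classes is, however, closed under topological minors. We therefore say that $G$ \emph{contains} $H$ if some subgraph of $G$ is a subdivision of $H$.

In this paper we determine what makes special treewidth large. Two causes are known: large treewidth, and the \emph{apex tree} $T_h^+$, which consists of the complete binary tree $T_h$ of height $h$ and one more vertex, the \emph{apex}, adjacent to all leaves. The third cause is the following.

\begin{definition}\label{def:cascade}
A \emph{cascade of order $r$} in a graph $G$ is a chain $C_0\subseteq C_1\subseteq\dots\subseteq C_r$ of vertex sets with $\abs{C_0}\ge2$ that has the following property for each $1\le i\le r$.
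\begin{itemize}
\item Whenever $C_i$ is partitioned into two sets $A$ and $B$ that both meet $C_{i-1}$, there are $r$ internally disjoint $A$--$B$ paths in $G$, no two of which have the same pair of ends.
\end{itemize}
\end{definition}

Having a cascade of order $r$ passes from a graph to every graph that contains it. Our main result says that there is no fourth cause.

\begin{THMA}
Let $G$ be a graph and let $h,r$ be positive integers.
\begin{enumerate}
\item If $G$ contains $T_h^+$, then $\spctw(G)>h/2$.
\item If $G$ has a cascade of order $r$, then $\spctw(G)\ge (r/5)^{1/3}-1$.
\item If $G$ does not contain $T_h^+$ and has no cascade of order $r$, then
\[\spctw(G)\le 2^{h+8}\,(2r)^{r+1}\,(\tw(G)+2).\]
\end{enumerate}
\end{THMA}

The factor $(2r)^{r+1}$ is essentially necessary: for $h=4r+6$, we construct graphs of treewidth two that attain the third bound up to a factor $2^{O(r)}$ (Theorem~\ref{thm:sharp}).

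Like the grid theorem, Theorem~\ref{thm:main} is an approximate characterization. Moreover, cascades are defined by a connectivity condition and not by a finite list of graphs. One would prefer an exact finite list for each $k$, as in~\cite{BKKKO}, or at least an approximate one. We show that neither exists.

\begin{THMB}
The graphs of special treewidth at most $k$ are characterized by finitely many forbidden topological minors if and only if $k\le 2$.
\end{THMB}

\begin{THMC}
For all $k$ and $n$, there is an outerplanar graph of special treewidth greater than $k$ in which every topological minor with at most $n$ edges has special treewidth at most five.
\end{THMC}

Table~\ref{table:summary} places these results next to the earlier ones.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}
\hline
Condition & Obstructions\\
\hline
$\spctw\le1$ & $K_3$ \cite{Courcelle}\\
$\spctw\le2$ & six minors \cite{BKKKO}\\
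$\spctw\le k$, $k\ge3$ & infinitely many topological minors (Th.~\ref{thm:finite})\\
$\spctw$ bounded & walls, apex trees, cascades (Cor.~\ref{cor:classes})\\
the same, minor-closed class & apex-forests, outerplanar graphs (Cor.~\ref{cor:minor})\\
\hline
\end{tabular}
\caption{Obstructions for special treewidth.}\label{table:summary}
\end{table}

Several related parameters have been studied from this point of view. Ding and Oporowski~\cite{DO96} described bounded tree-partition-width by four families of topological minors, and Jacob, Lochet and Paul~\cite{JLP} studied treebandwidth through forbidden topological minors. Magne, Paul, Sharma and Thilikos~\cite{MPST} showed that edge-treewidth has finite obstruction sets for $k\le2$ and an infinite one for $k=3$, under a variant of the topological minor relation. In contrast with Theorem~\ref{thm:nolist}, five families describe that parameter approximately. Our basic examples of cascades are finite Farey graphs. Their infinite versions appear, together with an apex tree, in Kurkofka's work on infinite edge-connectivity~\cite{Kurkofka}. The idea of stretching Farey graphs to defeat a list of topological minors, used for Theorem~\ref{thm:nolist}, occurs for infinite graphs in the work of Knappe and Kurkofka~\cite{KK}. Our main external tool is a theorem of Hodor, La, Micek and Rambaud~\cite{HLMR} on rooted forest minors.

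Section~\ref{sec:prelim} contains definitions and elementary lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:char}, and its sharpness in Section~\ref{sec:sharp}. Section~\ref{sec:lists} deals with finite lists of obstructions, and Section~\ref{sec:concl} with open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. Let $G=(V,E)$ be a graph and let $X\subseteq V$. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. The \emph{boundary} $\partial X$ is the set of vertices in $X$ with a neighbor outside $X$. A subscript names the graph when necessary, and components are identified with their vertex sets.

For disjoint sets $A$ and $B$, an \emph{$A$--$B$ path} has one end in $A$, one end in $B$, and no inner vertex in $A\cup B$. Paths are \emph{internally disjoint} if no inner vertex of one lies on another. Note that the $r$ paths in Definition~\ref{def:cascade} are edge-disjoint.

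\subsection{Tree Decompositions}

We assume the standard facts on tree and path decompositions. A tree decomposition is \emph{special} if its tree is rooted and, for each vertex $v$, the nodes whose bags contain $v$ form a path $P_v$ from some node to an ancestor of that node (possibly the node itself). The \emph{special treewidth} $\spctw(G)$ is the least width of such a decomposition. The next lemma goes back to Courcelle~\cite{Courcelle}.

\begin{LEM}\label{lem:top}
If $G$ contains $H$, then $\spctw(H)\le\spctw(G)$.
\end{LEM}
\begin{proof}
This is clear for subgraphs, so it suffices to suppress a vertex $w$ with exactly two neighbors $u$ and $v$. If $P_u$ meets $P_v$, delete $w$ from all bags. Otherwise we may assume that $P_u\cap P_w$ lies above $P_v\cap P_w$, and then the top of $P_v$ lies on $P_w$. Extend $P_v$ upwards along $P_w$ until it meets $P_u$, and delete $w$. No bag grows.
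\end{proof}

We use two known results. For $S\subseteq V$, a minor model is \emph{$S$-rooted} if each of its branch sets meets $S$.

\begin{LEM}[Robertson and Seymour~\cite{RS2}]\label{lem:balanced}
For every $S\subseteq V$, there is a set $Z$ of at most $\tw(G)+1$ vertices such that each component of $G-Z$ has at most $\abs S/2$ vertices of $S$.
\end{LEM}

\begin{THM}[Hodor, La, Micek and Rambaud~\cite{HLMR}]\label{thm:hlmr}
Let $F$ be a nonempty forest and let $S\subseteq V$. If $G$ has no $S$-rooted model of $F$, then there are a set $U_0\supseteq S$ and a path decomposition of $G[U_0]$ of width at most $2\abs{V(F)}-2$ such that each component of $G-U_0$ has all its neighbors in one bag.
\end{THM}

Each component of $G-U_0$, together with its neighbors, can be attached to this decomposition as a leaf bag. This gives a tree decomposition of $G$. Hence a connected subgraph of $G$ that meets two bags of the path meets every bag between them.

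\subsection{Splittings and Peelings}

\begin{definition}
A \emph{splitting} of a nonempty set $P\subseteq V$ is a rooted binary tree whose nodes are nonempty subsets of $P$, such that the root is $P$, the leaves are singletons, and every other node is the disjoint union of its two children. Its \emph{width} is the maximum of $\abs{\partial_G Q}$ over its nodes $Q$. We write $\beta(G)$ for the least width of a splitting of $V$.
\end{definition}

\begin{LEM}\label{lem:split}
We have $\beta(G)\le\spctw(G)+1$. If $\beta(G)\le b$ with $b\ge1$, then $\spctw(G)\le 2b-1$.
\end{LEM}
\begin{proof}
Take a special tree decomposition with bags $B_t$. Let $V_t$ be the union of the bags at $t$ and below. The sets $V_s$, for the children $s$ of $t$, are pairwise disjoint. So $V_t$ is partitioned into these sets and singletons from $B_t$. A vertex of $V_s\setminus B_t$ has all its neighbors in $V_s$, so every union of parts has its boundary in $B_t$. Splitting off one part at a time, recursively, proves the first statement.

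Conversely, take a splitting of $V$ of width at most $b$. Give each leaf $\{v\}$ the bag $\{v\}$, and each node with children $Q,Q'$ the bag $\partial Q\cup\partial Q'$. An edge is covered at the smallest node containing both its ends. If $v\in Q\subseteq P$ and $v\in\partial P$, then $v\in\partial Q$. Thus the bags containing $v$ form an initial segment of the path from $\{v\}$ to the root.
\end{proof}

\begin{definition}
A \emph{$K$-peeling} of $W\subseteq V$ is an ordered partition $(D_1,\dots,D_n)$ of $W$, empty parts allowed, such that
\[\abs{\partial D_s}\le K\quad\text{and}\quad \abs{N(D_1\cup\dots\cup D_s)}\le K\qquad\text{for all } s.\]
If $W$ has a $K$-peeling, it is \emph{$K$-peelable}.
\end{definition}

\begin{LEM}\label{lem:sweep}
Let $\beta(G)\le b$ and $u\in V$. Then $V$ has a $b$-peeling $(D_1,\dots,D_n)$ with nonempty parts and $D_n=\{u\}$. With $N_s=N(D_1\cup\dots\cup D_s)$, the sets $D_s\cup N_s$ form a path decomposition of $G$.
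\end{LEM}
\begin{proof}
Let $V=Q_0\supset\dots\supset Q_{n-1}=\{u\}$ be the path to $\{u\}$ in a splitting of width at most $b$. For $s<n$, put $D_s=Q_{s-1}\setminus Q_s$. Then $D_s$ is a node of the splitting and $N_s=\partial Q_s$. A vertex of $D_t$ belongs to $N_s$ exactly when $s<t$ and it has a neighbor in $D_1\cup\dots\cup D_s$. This gives the last statement.
\end{proof}

The next lemma lets us build a peelable set piece by piece.

\begin{LEM}\label{lem:ops}
Let $X\subseteq V$.
\begin{enumerate}
\item If $W$ is $K$-peelable in $G$ and $Q$ is a union of components of $G[W\setminus X]$, then $Q$ is $K$-peelable in $G-X$, and $N_{G-X}(Q)\subseteq N_G(W)$.
\item If $X$ is $K$-peelable in $G$ and $Q$ is $K'$-peelable in $G-X$, then $X\cup Q$ is $\max\{K,\abs{N_G(X)}+K'\}$-peelable in $G$, and $N_G(X\cup Q)\subseteq N_G(X)\cup N_{G-X}(Q)$.
\end{enumerate}
\end{LEM}
\begin{proof}
(1) Let $D\subseteq W$. An edge of $G-X$ that leaves $D\cap Q$ also leaves $D$, because a neighbor of $Q$ in $W\setminus X$ would belong to $Q$. Hence $\partial_{G-X}(D\cap Q)\subseteq\partial_GD$ and $N_{G-X}(D\cap Q)\subseteq N_G(D)$. Now intersect a peeling of $W$ with $Q$.

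(2) For $D\subseteq V\setminus X$, we have $\partial_GD\subseteq N_G(X)\cup\partial_{G-X}D$ and $N_G(X\cup D)\subseteq N_G(X)\cup N_{G-X}(D)$. Now concatenate the two peelings.
\end{proof}

\subsection{Farey Graphs}

Let $d\ge1$ and $\ell\ge2$. For $0\le i\le d$, let $\Pi_i$ be the path through the multiples of $\ell^{d-i}$ in $\{0,1,\dots,\ell^d\}$, in increasing order. Put $F_{d,\ell}=\Pi_0\cup\dots\cup \Pi_d$. This is a generalised halved Farey graph in the sense of~\cite{KK}. Viewed as intervals, any two of its edges are nested or have disjoint interiors. In particular, $F_{d,\ell}$ is outerplanar.

\begin{LEM}\label{lem:farey}
The graph $F_{r^2,\ell}$ has a cascade of order $r$.
\end{LEM}
\begin{proof}
Let $C_i=V(\Pi_{ri})$. For $r(i-1)<s\le ri$, we have $C_{i-1}\subseteq V(\Pi_s)\subseteq C_i$. So for any partition $(A,B)$ as in Definition~\ref{def:cascade}, each of these $r$ edge-disjoint paths has an edge between $A$ and $B$.
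\end{proof}

\section{Characterization of Bounded Special Treewidth}\label{sec:char}

The aim of this section is the following theorem.

\begin{THM}\label{thm:main}
Let $G$ be a graph and let $h,r$ be positive integers.
\begin{enumerate}
\item If $G$ contains $T_h^+$, then $\spctw(G)>h/2$.
\item If $G$ has a cascade of order $r$, then $\spctw(G)\ge (r/5)^{1/3}-1$.
\item If $G$ does not contain $T_h^+$ and has no cascade of order $r$, then
\[\spctw(G)\le 2^{h+8}\,(2r)^{r+1}\,(\tw(G)+2).\]
\end{enumerate}
\end{THM}

We begin with the lower bounds. For the upper bound, we show that $V\setminus\{z\}$ is peelable for every vertex $z$, and then use treewidth to combine these peelings into a splitting.

\subsection{Lower Bounds}

The first lemma adapts the usual lower bound for the pathwidth of trees.

\begin{LEM}\label{lem:apex}
Suppose that $G$ has a subdivision of $T_h^+$ with apex $z$ as a subgraph. Consider a tree decomposition of $G$ in which the nodes whose bags contain $z$ form a path $P$. Then some bag of $P$ has at least $\lfloor h/2\rfloor+2$ vertices.
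\end{LEM}
\begin{proof}
Deleting $z$ from the subdivision leaves a rooted tree $T$. For a vertex $v$ of $T_h$, let $T(v)$ be the subtree of $T$ rooted at $v$. We show that if $v$ has height $2i$ in $T_h$, then some bag of $P$ has $i+1$ vertices of $T(v)$. Counting $z$ as well gives the lemma.

For $i=0$, this holds because $T(v)$ has a neighbor of $z$. For $i\ge1$, take three grandchildren $v_1,v_2,v_3$ of $v$, and corresponding bags $B_1,B_2,B_3$ given by induction. We may assume that $B_2$ lies between $B_1$ and $B_3$ on $P$. The connected graph $T(v)-V(T(v_2))$ meets $B_1$ and $B_3$, so it contributes one more vertex to $B_2$.
\end{proof}

\begin{PROP}\label{prop:lower}
If $G$ has a cascade of order $r$ and $\beta(G)\le b$, where $b\ge1$, then $r\le5b^3$.
\end{PROP}
\begin{proof}
Let $C_0\subseteq\dots\subseteq C_r$ be a cascade, and suppose that $r>5b^3$. Apply Lemma~\ref{lem:sweep} with $u\in C_0$, so that no part includes $C_0$. For each part $D_t$, let $I_t$ be the set of all $s$ such that $D_t$ meets $D_s\cup N_s$. This is an interval ending at $t$. Parts joined by an edge have intersecting intervals. Since $\abs{N_s}\le b$, each $s$ lies in at most $b+1$ of the intervals.

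We claim that if $D_t$ meets $C_{i-1}$, then some part $D_{t'}$ with $I_{t'}\subsetneq I_t$ meets $C_i$. This yields $r+1>b+1$ nested intervals, a contradiction.

Call a part other than $D_t$ \emph{blocking} if its interval contains an end of $I_t$. There are at most $2b$ blocking parts, so the union $X$ of their boundaries has size at most $2b^2$. Both $A=C_i\cap D_t$ and $B=C_i\setminus D_t$ meet $C_{i-1}$. Take the $r$ paths of Definition~\ref{def:cascade}, directed from $A$ to $B$. At most $2b^2+b$ of them have an inner vertex in $X\cup\partial D_t$. At most $2b^3$ of them start in $\partial D_t$ and end in $X$. So some path $Q$ is of neither kind.

The last vertex of $Q$ in $D_t$ lies in $\partial D_t$, so it is the first vertex of $Q$. All other vertices of $Q$ therefore avoid $D_t\cup X$. A path enters a part only through its boundary, so $Q$ meets no blocking part. Thus the intervals of the parts that $Q$ visits after $D_t$ avoid both ends of $I_t$. The first of them meets $I_t$, and consecutive ones intersect. Hence all are proper subsets of $I_t$. The last part meets $C_i$, as claimed.
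\end{proof}

\subsection{Peeling Graphs without an Apex Tree}

From now on, let $p=2^{h+2}$. In general, the cost of peeling a union grows with the number of sets. The next proposition removes this dependence, provided that the union has few neighbors and an apex tree is excluded.

\begin{PROP}\label{prop:union}
Let $G$ be a graph that does not contain $T_h^+$, and let $U\subseteq V$ with $\abs{N(U)}\le q$. Suppose that each $v\in U$ lies in a $K$-peelable set $W_v\subseteq U$ with $\abs{N(W_v)}\le c$. Then $U$ is $\bigl(K+q(q+2pc)\bigr)$-peelable.
\end{PROP}
\begin{proof}
We use induction on $q$. If $N(U)=\emptyset$, then $(U)$ is a $0$-peeling. Otherwise choose $z\in N(U)$, and let $S$ be the set of its neighbors in $U$.

The graph $G[U]$ has no $S$-rooted model of $T_h$. Indeed, adding the branch set $\{z\}$ would give a model of $T_h^+$. This model would yield a subdivision, since all vertices other than the apex have degree at most three. Apply Theorem~\ref{thm:hlmr} to $G[U]$. We obtain a set $U_0$ with $S\subseteq U_0\subseteq U$ and a path decomposition $(B_1,\dots,B_n)$ of $G[U_0]$ with bags of size at most $p$.

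Starting with $X=\emptyset$, we enlarge $X$ in rounds $t=1,\dots,n$. Round $t$ has two steps.
\begin{enumerate}
\item[(a)] As long as there is a vertex $v\in B_t\setminus X$, add to $X$ the component $Q_v$ of $G[W_v\setminus X]$ that contains $v$.
\item[(b)] Add to $X$ the union $M$ of all components of $G[U\setminus X]$ that avoid $U_0$.
\end{enumerate}
The sets $Q_v$ are connected and pairwise disjoint. After round $t$, we have $B_1\cup\dots\cup B_t\subseteq X$, and after round $n$, we have $X=U$.

\begin{claim}
At the end of each round, $\abs{N(X)}\le q+pc$.
\end{claim}
\begin{proof}
Consider the end of round $t$. At most $q$ vertices of $N(X)$ lie outside $U$. Let $y\in N(X)\cap U$. No set added in a step (b) has a neighbor in $U\setminus X$. So $y$ is adjacent to some $Q_v$ with $v\in B_1\cup\dots\cup B_t$, and $y\in N(W_v)$ by Lemma~\ref{lem:ops}(1).

Let $R$ be the component of $G[U\setminus X]$ containing $y$. By step (b), $R$ meets $U_0$, and hence some bag $B_{t'}$ with $t'>t$. So the connected set $Q_v\cup R$ meets $B_t$. As $B_t\subseteq X$, it is $Q_v$ that meets $B_t$. At most $p$ of the disjoint sets $Q_v$ do so, and each accounts for at most $c$ vertices $y$.
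\end{proof}

Step (a) adds at most $p$ sets in a round, and each increases $\abs{N(X)}$ by at most $c$. Hence $\abs{N(X)}\le q+2pc$ before every addition.

By Lemma~\ref{lem:ops}(1), each $Q_v$ is $K$-peelable in $G-X$ at the time when it is added. Now consider a set $M$ at the time when it is added. It avoids $S$, so $N_{G-X}(M)\subseteq N(U)\setminus\{z\}$. For $v\in M$, the component of $G[W_v\setminus X]$ containing $v$ is a subset of $M$. In $G-X$, this component is $K$-peelable and has at most $c$ neighbors. By induction, $M$ is $\bigl(K+(q-1)(q+2pc)\bigr)$-peelable in $G-X$. Lemma~\ref{lem:ops}(2) now shows that $X$ is $\bigl(K+q(q+2pc)\bigr)$-peelable throughout.
\end{proof}

\subsection{Finding a Cascade}

\begin{PROP}\label{prop:isolate}
Suppose that $G$ does not contain $T_h^+$ and has no cascade of order $r$. Then $V\setminus\{z\}$ is $8p(2r)^{r+1}$-peelable for every $z\in V$.
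\end{PROP}
\begin{proof}
For $0\le i\le r$, put $c_i=(2r)^{i+1}$. Let $\mathcal W_i$ be the family of all $5pc_i$-peelable sets $W\subseteq V\setminus\{z\}$ with $\abs{N(W)}\le c_i$. Let $Y_i$ be the set of vertices that lie in no member of $\mathcal W_i$. Then $Y_0\supseteq Y_1\supseteq\dots\supseteq Y_r\ni z$.

\begin{claim}\label{claim:step}
Let $i<r$, and let $(A,B)$ be a partition of $Y_i$ with $z\in B$. If $G$ does not have $r$ internally disjoint $A$--$B$ paths with distinct pairs of ends, then $A\cap Y_{i+1}=\emptyset$.
\end{claim}
\begin{proof}
Write $c=c_i$ and $K=5pc$. There are no $r$ disjoint paths from $A$ to $N(B)$ in $G-B$, since they would extend to internally disjoint $A$--$B$ paths with distinct ends in $A$. By Menger's theorem, some set $S_A\subseteq V\setminus B$ of size less than $r$ meets all $A$--$B$ paths. Symmetrically, so does some $S_B\subseteq V\setminus A$ of size less than $r$. Put
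\[Z=(S_A\cup S_B)\cap Y_i,\qquad S=(S_A\cup S_B)\setminus Y_i.\]
For each $v\notin Y_i$, choose $W_v\in\mathcal W_i$ containing $v$. By definition, $W_v$ avoids $Y_i$. We peel three sets in turn.

The first is $X=\bigcup_{v\in S}W_v$. By Lemma~\ref{lem:ops}, it is $(K+2rc)$-peelable, and $\abs{N(X)}\le c\abs S$. Let $G'=G-X$. An $A$--$B$ path of $G'$ can meet $S_A$ only in its end in $A$, and $S_B$ only in its end in $B$. So both ends of every such path lie in $Z$.

The second is the union $U$ of the components of $G'-Y_i$ that have neighbors in both $A$ and $B$. By the previous paragraph, $N_{G'}(U)\subseteq Z$. For $v\in U$, the component of $G[W_v\setminus X]$ containing $v$ is a subset of $U$. By Lemma~\ref{lem:ops}(1) and Proposition~\ref{prop:union}, $U$ is $\bigl(K+2r(2r+2pc)\bigr)$-peelable in $G'$.

The third is the union $A^*$ of $A$ and the components of $G'-Y_i-U$ that have a neighbor in $A$. Every edge of $G'-U$ leaving $A^*$ joins $A$ to $B$, and so has both ends in $Z$. Thus $(A^*)$ is a $2r$-peeling in $G'-U$, and $N_{G'-U}(A^*)\subseteq Z$.

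In $G$, each of the sets $X$, $X\cup U$ and $W=X\cup U\cup A^*$ has at most $c\abs S+\abs Z\le 2rc=c_{i+1}$ neighbors. By Lemma~\ref{lem:ops}(2), $W$ is $K'$-peelable, where
\[K'=2rc+K+2r(2r+2pc)\le rc\,(4+9p)\le 10prc=5pc_{i+1}.\]
Here we used $c\ge2r$ and $p\ge4$. Since $W$ avoids $B$, it avoids $z$. Hence $A\subseteq W\in\mathcal W_{i+1}$.
\end{proof}

If $\abs{Y_r}\ge2$, then Claim~\ref{claim:step} shows that the sets $C_i=Y_{r-i}$ form a cascade of order $r$. Hence $Y_r=\{z\}$. Apply Proposition~\ref{prop:union} with $U=V\setminus\{z\}$ and $q=1$. It shows that $U$ is $(5pc_r+1+2pc_r)$-peelable, which suffices.
\end{proof}

\subsection{From Peelings to a Special Tree Decomposition}

The last step is a recursion on balanced separators, similar to the one used for tree-partitions of graphs of bounded degree~\cite{DO95}.

\begin{PROP}\label{prop:glue}
Let $L\ge1$. If $V\setminus\{z\}$ is $L$-peelable for every $z\in V$, then $\beta(G)\le3L(\tw(G)+2)$.
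\end{PROP}
\begin{proof}
Let $w=\tw(G)+2$. We prove by induction on $\abs P$ that every nonempty $P\subseteq V$ with $\abs{\partial P}\le2wL$ has a splitting of width at most $3wL$. We may assume that $\abs P\ge2$. Apply Lemma~\ref{lem:balanced} to $\partial P$ and add a vertex of $P$ to the separator. This gives a set $Z$ that meets $P$, with $\abs Z\le w$, such that each component of $G-Z$ has at most $wL$ vertices of $\partial P$.

Start with the single piece $P$, and treat the vertices $z\in Z\cap P$ one after another. Let $P'$ be the current piece containing $z$, and let $(D_1,\dots,D_n)$ be an $L$-peeling of $V\setminus\{z\}$. Split off the nonempty sets among $P'\cap D_1,\dots,P'\cap D_n$ from $P'$ in this order, which leaves $\{z\}$. We have
\begin{align*}
\partial(P'\cap D_s)&\subseteq\partial P'\cup\partial D_s,\\
\partial\bigl(P'\setminus(D_1\cup\dots\cup D_s)\bigr)&\subseteq\partial P'\cup N(D_1\cup\dots\cup D_s).
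\end{align*}
So every set created in the whole process has at most $wL$ boundary vertices outside $\partial P$. Finally, split every piece into its components. This creates no new boundary vertices.

Each final piece is a single vertex of $Z$ or a connected subset of $P\setminus Z$. It is therefore a proper subset of $P$ whose boundary has size at most $wL+wL$, and induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (1) follows from Lemma~\ref{lem:apex}. Statement (2) follows from Lemma~\ref{lem:split} and Proposition~\ref{prop:lower}. For (3), let $L=2^{h+5}(2r)^{r+1}$. Propositions~\ref{prop:isolate} and~\ref{prop:glue} and Lemma~\ref{lem:split} give $\spctw(G)\le6L(\tw(G)+2)$.
\end{proof}

\subsection{Consequences for Graph Classes}

By the grid theorem~\cite{RS5}, a class has bounded treewidth if and only if some wall is contained in none of its members. Theorem~\ref{thm:main} thus gives the following.

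\begin{COR}\label{cor:classes}
A class of graphs has bounded special treewidth if and only if, for some $r$, no member contains the $r\times r$ wall, contains $T_r^+$, or has a cascade of order $r$.
\end{COR}

None of the three conditions can be dropped. In a cascade of order $r$, every vertex of $C_0$ has degree at least $r$, so walls and apex trees have no cascade of order four. Walls and Farey graphs do not contain $T_2^+$, which has a vertex of degree four and is not outerplanar. Apex trees and Farey graphs have treewidth two.

For $2$-connected graphs, special treewidth two coincides with pathwidth two~\cite{BKKKO}. Within minor-closed classes, this has an analogue for all widths. An \emph{apex-forest} is a graph that becomes a forest after deleting one vertex.

\begin{COR}\label{cor:minor}
For a minor-closed class $\mathcal G$, the following are equivalent.
\begin{enumerate}
\item $\mathcal G$ has bounded special treewidth.
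\item $\mathcal G$ excludes some apex-forest and some outerplanar graph.
\item The $2$-connected members of $\mathcal G$ have bounded pathwidth.
\end{enumerate}
\end{COR}
\begin{proof}
Theorem~\ref{thm:main} and Lemma~\ref{lem:farey} show that (1) implies (2). That (2) implies (3) is a theorem of Dang and Thomas~\cite{DT} and of Huynh, Joret, Micek and Wood~\cite{HJMW}.

Assume (3). Root the block tree of a connected member of $\mathcal G$, and process the blocks from the root downwards. For each further block, take an optimal path decomposition and add the parent cut vertex $v$ to every bag. Attach it by one end below the currently lowest bag containing $v$. The result is a special tree decomposition of bounded width.
\end{proof}

\section{Sharpness of the Upper Bound}\label{sec:sharp}

We now show that the dependence on $r$ in Theorem~\ref{thm:main}(3) is correct up to a factor $2^{O(r)}$.

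\begin{THM}\label{thm:sharp}
For every $r\ge7$, there is a graph of treewidth two that does not contain $T^+_{4r+6}$, has no cascade of order $r$, and has special treewidth at least $\lfloor (r-1)/2\rfloor^{r-2}-1$.
\end{THM}

Let $m=\lfloor(r-1)/2\rfloor\ge3$ and $j=r-1$. Each graph in the construction has two distinguished vertices, its \emph{poles}.

We first define the diamond graphs $\Delta_i$. The graph $\Delta_0$ is an edge between the poles. For $i\ge1$, take two poles and $m$ new vertices, called \emph{hubs of height $i$}, and join each of these hubs to each pole by a copy of $\Delta_{i-1}$. Every vertex of $\Delta_j$ other than the poles is then a hub with a height between $1$ and $j$. The poles of $\Delta_i$ are joined by $m^i$ edge-disjoint paths.

The \emph{frame} is obtained from $\Delta_j$ as follows: for each hub $x$ and each edge $e$ at $x$, subdivide $e$ by a vertex $x_e$ next to $x$. Let $\Gamma_0$ be a single edge. For $t\ge1$, let $\Gamma_t$ be obtained from the frame by replacing each edge $xx_e$ by a copy of $\Gamma_{t-1}$ with poles $x$ and $x_e$. The poles of $\Gamma_t$ are those of the frame; note that the edges at the poles are not replaced. For $t\ge1$, the graph $\Gamma_t$ consists of $m$ \emph{branches} that share only the poles, one for each hub of height $j$ of its frame.

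In this section, $G=\Gamma_\tau$ with $\tau=2m^{j-1}$. A \emph{copy} always means $G$ itself or a copy of some $\Gamma_t$ used at some depth of the construction. The graph $G$ is series-parallel, so it has treewidth two.

\begin{LEM}\label{lem:sharp1}
We have $\beta(G)\ge m^{j-1}$.
\end{LEM}
\begin{proof}
Suppose that $b=\beta(G)<m^{j-1}$. Apply Lemma~\ref{lem:sweep} with $u$ a pole of $G$, and put $B_s=\partial D_s\cup N_s$. Then $\abs{B_s}\le2b$. Call a copy \emph{broken} if its poles lie in different parts. We show that for each broken copy $\Gamma$ of $\Gamma_t$, some $B_s$ has $t+1$ vertices of $\Gamma$. Since $G$ is broken, this is a contradiction. The case $t=0$ is clear, so let $t\ge1$.

We first find a broken copy of $\Gamma_{t-1}$ in each branch of $\Gamma$. Suppose that some branch has none. Its hub of height $j$ lies in a part $D$, and $D$ misses a pole $a$ of $\Gamma$. The diamond $\Delta_{j-1}$ between this hub and $a$ has $m^{j-1}$ edge-disjoint paths joining them. Each has an edge $e=xy$ with $x\in D$ and $y\notin D$. Here $x$ is a hub, so $x_e\in D$. Also, $x_e$ has a neighbor outside $D$, namely $y_e$ if $y$ is a hub and $a$ otherwise. Thus $\abs{\partial D}\ge m^{j-1}$, which is impossible.

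Take broken copies of $\Gamma_{t-1}$ in three branches, numbered so that the indices given by induction satisfy $s_1\le s_2\le s_3$. The union $H$ of the first and third branches is connected and avoids the second copy. It meets $B_{s_1}$ and $B_{s_3}$, so it meets $D_{s_2}\cup N_{s_2}$. It includes both poles of $\Gamma$, so it does not lie inside $D_{s_2}$. Hence $H$ contributes one more vertex to $B_{s_2}$.
\end{proof}

\begin{LEM}\label{lem:sharp2}
The graph $G$ has no cascade of order $r$.
\end{LEM}
\begin{proof}
Suppose that $C_0\subseteq\dots\subseteq C_r$ is a cascade. For a hub $x$ of any frame in $G$, let $\widehat x$ be the set of vertices of the copies that replace the edges $xx_e$. For the hubs of the frame of one copy, these sets partition the vertices of that copy other than its poles.

We prove by induction on $i=1,\dots,j$ that, for each hub $x$ of height at most $i$, the set $C_{r-i}$ lies inside $\widehat x$ or avoids it. Suppose that this fails for $x$. By induction, $x$ has height exactly $i$. The cascade provides $r$ paths between $A=C_{r-i+1}\cap\widehat x$ and $B=C_{r-i+1}\setminus\widehat x$. If $i=1$, this is impossible, as only two edges leave $\widehat x$.

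Let $i\ge2$. Since $C_{r-i+1}$ meets $\widehat x$, by induction it avoids $\widehat y$ for each hub $y$ of smaller height in the same frame. In $\Delta_j$, the vertex $x$ is a pole of two diamonds $\Delta_{i-1}$. Let $S$ be the set of their $2m$ hubs of height $i-1$. The component of $G-S$ including $\widehat x$ lies in the union of $\widehat x$ and the sets $\widehat y$ just mentioned, so it avoids $B$. Thus every $A$--$B$ path has an inner vertex in $S$. As $2m<r$, this is a contradiction, and the induction is complete.

For $i=j$, we find that $C_1$ lies inside or avoids each set $\widehat x$. If it avoids all of them, then $C_1$ consists of the poles of $G$. Otherwise, take a smallest set $\widehat x$ including $C_1$. Then $C_1$ has no vertices other than $x$ and the vertices $x_e$. In both cases, since $\abs{C_0}\ge2$, there are a vertex $v\in C_0$ and a copy $\Gamma$ with pole $v$ such that $C_1$ meets $\Gamma$ only in poles, and at most one edge at $v$ lies outside $\Gamma$.

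A path from $v$ to $C_1\setminus\{v\}$ that starts in $\Gamma$ must reach the other pole. Unless $\Gamma$ is a single edge, one of the $m$ hubs of height $j$ of its frame is then an inner vertex of the path. So the partition $(\{v\},C_1\setminus\{v\})$ admits at most $m+1<r$ paths, a contradiction.
\end{proof}

\begin{LEM}\label{lem:sharp3}
The graph $G$ does not contain $T^+_{4r+6}$.
\end{LEM}
\begin{proof}
By induction, $\Delta_i$ has a path decomposition whose bags have size at most $i+2$ and contain both poles: list the decompositions of the $2m$ diamonds $\Delta_{i-1}$ hub by hub, and add the missing pole. So the frame has such a decomposition with bags of size at most $j+4$.

Let $z$ be any vertex. Take the frame that has $z$ as a vertex other than a pole, or the outermost frame if $z$ is a pole of $G$. Start with its path decomposition. For each edge at $z$ that is replaced by a copy of some $\Gamma_t$ with $t\ge1$, choose a bag $B$ covering this edge. Insert next to $B$ the decomposition of the frame of that copy, with $B$ added to all its bags. The bags now have size at most $2j+6=2r+4$.

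The rest of $G$ consists of pieces that avoid $z$, each attached at two vertices of one bag. Make each piece a leaf bag. In the resulting tree decomposition, the bags containing $z$ form a path. By Lemma~\ref{lem:apex}, if $z$ is the apex of a subdivided $T_h^+$, then $\lfloor h/2\rfloor+2\le2r+4$, that is, $h\le4r+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Combine Lemmas~\ref{lem:sharp1}--\ref{lem:sharp3} with Lemma~\ref{lem:split}.
\end{proof}

\section{Obstruction Sets for Width at least Three}\label{sec:lists}

In this section we show that finite lists of topological minors give neither an exact characterization for any $k\ge3$, nor an approximate one for large $k$.

\subsection{Exact Obstruction Sets}

\begin{THM}\label{thm:finite}
The graphs of special treewidth at most $k$ are characterized by finitely many forbidden topological minors if and only if $k\le 2$.
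\end{THM}

For $k,n\ge3$, we define a graph $G_{k,n}$ as a union of cliques of size $k+1$. Take distinct vertices $x_1,\dots,x_{n+1}$ and $y_1,y_2,y_n,y_{n+1}$. The cliques are
\begin{itemize}
\item $Q_0\supseteq\{x_1,x_2,y_1,y_2\}$ and $Q_n\supseteq\{x_n,x_{n+1},y_n,y_{n+1}\}$,
\item $Q_i\supseteq\{x_i,x_{i+1},x_{i+2}\}$ for $1\le i\le n-1$, and
\item $R_i\supseteq\{x_i,y_i\}$ for $i\in\{1,2,n,n+1\}$.
\end{itemize}
Each is filled up to size $k+1$ with new vertices that belong to no other clique. Thus $Q_{i-1}\cap Q_i=\{x_i,x_{i+1}\}$ for $1\le i\le n$.

\begin{LEM}\label{lem:chain1}
We have $\spctw(G_{k,n})>k$.
\end{LEM}
\begin{proof}
Suppose that there is a special tree decomposition of width at most $k$. Each of the listed cliques is then a bag, and we identify it with one node carrying that bag.

Let $P,Q,R$ be three of these cliques with a common vertex, such that $P\cap Q\not\subseteq R$ and $Q\cap R\not\subseteq P$. The three nodes lie on a path towards the root, and the middle one includes the intersection of the other two. So the middle one is $Q$. In other words, one of $P,R$ is an ancestor of $Q$ and the other is a descendant.

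Apply this to all triples $(Q_{i-1},Q_i,Q_{i+1})$. Either each $Q_{i-1}$ is an ancestor of $Q_i$, or each $Q_i$ is an ancestor of $Q_{i-1}$. By symmetry, assume the former. The triples $(R_1,Q_0,Q_1)$ and $(R_2,Q_0,Q_1)$ then show that both $R_1$ and $R_2$ are ancestors of $Q_0$. One of them lies between $Q_0$ and the other. Hence $y_2\in R_1$ or $y_1\in R_2$, a contradiction.
\end{proof}

\begin{LEM}\label{lem:chain2}
Let $H$ be a spanning subgraph of $G_{k,n}$. If $x_i$ and $x_{i+1}$ have degree at most two in $H$ for some $1\le i\le n$, then $\spctw(H)\le k$.
\end{LEM}
\begin{proof}
Let $G^-$ be the union of the cliques $R_1,R_2,Q_0,\dots,Q_{i-1}$, and let $G^+$ be the union of the others. They share exactly the vertices $x_i$ and $x_{i+1}$. Form $G'$ from disjoint copies of $G^-$ and $G^+$ by joining the two copies of $x_i$, and the two copies of $x_{i+1}$, by edges.

We decompose $G'$ as follows. The root bag consists of the four ends of the new edges. One branch descends through $Q_{i-1},\dots,Q_0$, and $Q_0$ has the children $R_1,R_2$. The other descends through $Q_i,\dots,Q_n$, and $Q_n$ has the children $R_n,R_{n+1}$. This decomposition is special, and its width is $k$ because $k\ge3$.

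By Lemma~\ref{lem:top}, it remains to see that $G'$ contains $H$. Assign each edge of $H$ to a side, $G^-$ or $G^+$, to which it belongs. If $x\in\{x_i,x_{i+1}\}$ has all its edges on one side, use its copy on that side. Otherwise $x$ has one edge on each side, and we use both copies and the edge between them. The result is a subdivision of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $k=0$ and $k=1$, forbid $K_2$ and $K_3$, respectively. For $k=2$, there are six forbidden minors~\cite{BKKKO}, and it is well known that forbidding one minor amounts to forbidding finitely many topological minors.

Let $k\ge3$, and suppose that a finite set $\mathcal F$ characterizes the class. Let $s\ge1$ bound the number of vertices of its members, and put $n=2s+1$. By Lemma~\ref{lem:chain1}, $G_{k,n}$ has a subgraph $H$ that is a subdivision of a member of $\mathcal F$. Add isolated vertices to make $H$ spanning. At most $s$ vertices have degree greater than two in $H$, and each lies in at most two of the $n$ pairs $\{x_i,x_{i+1}\}$. So Lemma~\ref{lem:chain2} gives $\spctw(H)\le k$, although $H$ contains a member of $\mathcal F$. This is a contradiction.
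\end{proof}

\subsection{Approximate Obstruction Sets}

\begin{THM}\label{thm:nolist}
For all $k$ and $n$, there is an outerplanar graph of special treewidth greater than $k$ in which every topological minor with at most $n$ edges has special treewidth at most five.
\end{THM}

Consequently, forbidding finitely many topological minors, each of special treewidth at least six, never bounds the special treewidth. In particular, the cascades in Corollary~\ref{cor:classes} cannot be replaced by finitely many graphs for each $r$.

The examples are the graphs $F=F_{d,\ell}$. A \emph{gap} is a pair $\{g,g+1\}$ of consecutive vertices of $F$. An edge $xy$ with $x<y$ \emph{covers} this gap if $x\le g<y$, and \emph{passes over} a vertex $v$ if $x<v<y$. In the next two lemmas, $H$ is a spanning subgraph of $F$ that does not have $\ell$ edge-disjoint cycles.

\begin{LEM}\label{lem:gap}
Let $xx'$ be an edge of $F$ with $x<x'$. Some gap in $[x,x']$ is covered by at most one edge of $H$ that lies within $[x,x']$ and differs from $xx'$.
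\end{LEM}
\begin{proof}
We may assume that $x'>x+1$. Divide $[x,x']$ into $\ell$ intervals of equal length. Every edge of $F$ within $[x,x']$, other than $xx'$, lies within one of them. For at least one such interval $J$, the graph $H[J]$ is a forest.

Suppose that every gap in $J$ is covered by at least two edges of $H[J]$. Let $f$ be a longest edge of $H[J]$. Each gap covered by $f$ is also covered by an edge properly nested in $f$. The maximal edges of this kind have disjoint interiors, so they form a path between the ends of $f$. This gives a cycle in $H[J]$, a contradiction.
\end{proof}

\begin{LEM}\label{lem:interval}
Every interval $I$ with $\abs I\ge2$ and $\abs{\partial_HI}\le3$ can be partitioned into two nonempty intervals whose boundaries in $H$ have size at most three.
\end{LEM}
\begin{proof}
As the edges of $F$ do not cross, no edge of $F[I]$ passes over a vertex of $\partial_HI$. Let $x$ be the second largest vertex of $\partial_HI$ if $\abs{\partial_HI}\ge2$, and let $x=\min I$ otherwise. Then $x<\max I$, no edge of $F[I]$ passes over $x$, and $\partial_HI$ has at most one vertex on each side of $x$.

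Let $x'$ be the largest neighbor of $x$ in $F[I]$. Cut $I$ at the gap given by Lemma~\ref{lem:gap} for $xx'$. By the choice of $x$ and $x'$, every edge of $F[I]$ covering this gap lies within $[x,x']$. So the only edges of $H$ between the two sides are possibly $xx'$ and one further edge $yy'$, with $y<y'$.

No vertex of $\partial_HI$ lies strictly between $x$ and $x'$. Hence the boundary of the left side consists at most of $x$, $y$ and the vertex of $\partial_HI$ below $x$. The boundary of the right side consists at most of $x'$, $y'$ and the vertex of $\partial_HI$ above $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolist}]
Take $F=F_{r^2,\ell}$ with $r>5(k+1)^3$ and $\ell=n+2$. By Lemma~\ref{lem:farey} and Theorem~\ref{thm:main}(2), we have $\spctw(F)>k$. Let $H\subseteq F$ be a subdivision of a graph with at most $n$ edges, made spanning by adding isolated vertices. It does not have $\ell$ edge-disjoint cycles. Repeated use of Lemma~\ref{lem:interval} gives $\beta(H)\le3$, so $\spctw(H)\le5$ by Lemma~\ref{lem:split}. Lemma~\ref{lem:top} completes the proof.
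\end{proof}

\section{Conclusions}\label{sec:concl}

Walls, apex trees and cascades together account for large special treewidth. They play the roles that $K_4$, the theta graph $D_3$ and the $3$-sun $S_3$ play for $2$-connected graphs of width two in~\cite{BKKKO}. Width two is also the last case in which a finite list of topological minors is possible.

We have not determined the infinite obstruction set for any fixed $k\ge3$. For $k=3$, it may be possible to describe it by a few recursive constructions. We also do not know whether the constant five in Theorem~\ref{thm:nolist} can be lowered to four or three; by Theorem~\ref{thm:finite}, it cannot be two.

Finally, the same questions can be asked for the spaghetti, directed spaghetti and strongly chordal treewidth of~\cite{BKKKO}. For spaghetti treewidth the answer must be different, because outerplanar graphs have spaghetti treewidth at most two by the results of~\cite{BKKKO}, and yet have cascades of every order.

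\end{document}
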